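\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[centering,vscale=0.72,hscale=0.78]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathscr D}
\newcommand{\U}{\mathscr U}
\newcommand{\M}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Tate}{\mathscr T\mathrm{ate}}
\newcommand{\Pro}{\mathrm{Pro}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Perf}{\mathrm{Perf}}
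\newcommand{\cond}{\mathsf{Cond}}
\newcommand{\solid}{\mathsf{Solid}}
\newcommand{\Lo}{\otimes^{\mathbb L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\Rlim}{Rlim}

\begin{document}

\title{Tate objects as condensed modules: which rings and which objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Melani, Pourcelot and Vezzosi embedded the bounded countable Tate objects over a finitely generated ring into the derived $\infty$-category of condensed modules. We prove the embedding for Tate objects of any size, with a bound on the lattice only, over every flat epimorphic extension of a finitely generated ring. No further Tate object can be added. No further base ring can be added among domains, noetherian rings, or rings of cardinality less than $\aleph_\omega$. Among all commutative rings $R$, ours are exactly those for which ind-objects of bounded lattices embed, and exactly those for which $S\mapsto\lim_jR[S_j]$ is an analytic ring structure.
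\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A Tate module over a commutative ring $R$ is assembled from a discrete part and a pro-finitely generated part, called a lattice, in the way that $R(\!(t)\!)$ is assembled from $t^{-1}R[t^{-1}]$ and $R[\![t]\!]$. Drinfeld \cite{Dri} defined such modules topologically, and Braunling, Groechenig and Wolfson \cite{BGW} studied them as ind-pro-objects. Hennion \cite{Hen} constructed the stable $\infty$-category $\Tate_R\subset\Pro(\D(R))$ generated by the ind-perfect and the pro-perfect complexes. The formal limits in these constructions can be evaluated in the condensed modules of Clausen and Scholze \cite{CS}, which gives a realization functor
\[
\rho\colon\Pro(\D(R))\longrightarrow\D(\cond_R).
\]

Melani, Pourcelot and Vezzosi \cite[Theorem 3.2]{MPV} proved that $\rho$ is fully faithful on Tate objects under three hypotheses: the ring is finitely generated over $\Z$, the objects are countable, and they have uniformly bounded tor-amplitude. Examples show that neither the first nor the third hypothesis can simply be dropped \cite[Remark 3.5 and Section 4]{MPV}.

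The difficulty with the base ring lies in the products $\prod_IR$. It is therefore related to a basic question about solid modules: for which discrete rings do the measures
\[
\M_R[S]=\lim_jR[S_j],\qquad S=\lim_jS_j\ \text{ profinite},
\]
define an analytic ring? They do for finitely generated rings \cite[Theorem 8.1]{CS}, but not in general, which is one reason for the introduction of ultrasolid modules \cite{MA} (see also \cite[Section 3]{Kim}). In this paper we answer that question for all commutative rings, and we use the answer to find the range of validity of the embedding.

\medskip
\noindent\textbf{Outline of the paper.}
Say that $R$ is \emph{of pro-open type} if it has a finitely generated subring $A$ such that $A\to R$ is a flat epimorphism. Localizations of finitely generated rings are of this type, and so are some rings that are not such localizations even Zariski locally (Example \ref{ex:node}). Section \ref{sec:rings} is commutative algebra. It recognizes these rings by a condition on $\Tor_0$ and $\Tor_1$ (Theorem \ref{thm:criterion}).

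In Section \ref{sec:products} we deduce that, for an arbitrary commutative ring $R$,
\[
(R,\M_R)\text{ is an analytic ring}\quad\Longleftrightarrow\quad R\text{ is of pro-open type}
\]
(Theorem \ref{thm:analytic}). In particular, analyticity forces $R$ to be noetherian and countable.

Section \ref{sec:embedding} contains the embedding. Let $\Tate^{\mathrm{bl}}_R$ be the $\infty$-category of Tate objects \emph{with bounded lattice}. Their size is arbitrary and their discrete part may be unbounded. Theorem \ref{thm:main} states that
\[
\rho\colon\Tate^{\mathrm{bl}}_R\longrightarrow\D(\cond_R)
\]
is fully faithful for every $R$ of pro-open type, and that $\rho$ is not fully faithful on any larger full subcategory of $\Tate_R$. This removes one hypothesis of \cite[Theorem 3.2]{MPV} and weakens the other two. Over an arbitrary ring, ind-objects of bounded lattices embed if and only if the ring is of pro-open type (Corollary \ref{cor:ind}).

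Section \ref{sec:converse} proves the converse for Tate objects themselves. If $R$ is a domain, or noetherian, or of cardinality less than $\aleph_\omega$, then $\rho$ is fully faithful on $\Tate_R^{\mathrm{bl}}$ \emph{only if} $R$ is of pro-open type (Theorem \ref{thm:converse}). For fields, and for countable rings of finite weak global dimension, the failure already occurs in the category of \cite{MPV} (Corollary \ref{cor:small}).

\medskip
The closest earlier work on the base ring is Scholze's discussion \cite{Sch} of fields, where finite generation is the dividing line; see also \cite[Section 1]{MA}. We regard the analyticity of $\M_R$ for localizations of finitely generated rings, and the idea of drawing an obstruction from an exhaustion by subrings, as due to him. Our use of axiom (AB6) to turn $\Ext$ groups into derived limits follows Bergfalk and Lambie-Hanson \cite[Section 2.2]{BL}, who credit it to Clausen and Scholze. For $R=\Z$, the removal of countability for bounded objects is implicit there. The vanishing of such derived limits can depend on set-theoretic hypotheses \cite{BL}, but everything below is proved in ZFC.

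\medskip
\noindent\textbf{Further directions.}
Two cases of the converse are not settled here. We do not know whether Theorem \ref{thm:converse} holds for rings of cardinality at least $\aleph_\omega$ that are neither domains nor noetherian. We also do not know whether Corollary \ref{cor:small} holds for all rings: the modules that witness the failure of fullness need not be countably generated or of finite flat dimension.

\section{Rings of pro-open type}\label{sec:rings}

The aim of this section is a homological criterion for a ring to be a flat epimorphic extension of a finitely generated one. All rings are commutative and discrete.

A map $A\to R$ is an \emph{epimorphism} if the multiplication $R\otimes_AR\to R$ is bijective. We use the following standard facts \cite[Tag 04VM]{Stacks}. Epimorphisms include localizations and are stable under composition and base change. If a composite $A\to B\to R$ is an epimorphism, so is $B\to R$. An epimorphism is an isomorphism if it has a retraction, or if it goes from a field to a nonzero ring. The target of an epimorphism with countable source is countable.

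\begin{defin}
Let $R$ be a ring.
\begin{itemize}
\item We write $\cA$ for the directed set of finitely generated subrings of $R$.
\item The ring $R$ is \emph{of pro-open type} if $A\to R$ is a flat epimorphism for some $A\in\cA$.
\item For any subring $A\subseteq R$, we put $T_n(A)=\Tor_n^A(R,R/A)$. This is an $R$-module, covariant in $A$.
\end{itemize}
\end{defin}

The map $R\otimes_AA\to R\otimes_AR$ is split by the multiplication, so
\[
T_0(A)\cong\ker(R\otimes_AR\to R),\qquad T_1(A)\cong\Tor_1^A(R,R).
\]
Thus $T_0(A)=0$ if and only if $A\to R$ is an epimorphism. The maps $T_0(A)\to T_0(A')$ for $A\subseteq A'$ are surjective.

\begin{thm}\label{thm:criterion}
A ring $R$ is of pro-open type if and only if there are $A_0\subseteq A_1$ in $\cA$ such that $T_0(A_0)=0$ and the map $T_1(A_0)\to T_1(A_1)$ is zero.
\end{thm}

We prove this at the end of the section, after some examples and a local lemma.

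\subsection{Examples}
If $A\to R$ is a flat epimorphism, every ideal of $R$ is extended from $A$, and the local rings of $R$ are local rings of $A$ \cite[Chapitre IV]{Laz}. So a ring of pro-open type is noetherian and countable, and a field is of pro-open type exactly when it is finitely generated as a field.

\begin{ex}\label{ex:node}
For each prime number $p$ put $\ell_p=1+(p-1)t$, and let
\[
R=\bigl\{f\in\Q[t][\ell_p^{-1}:p\text{ prime}]\ :\ f(0)=f(1)\bigr\}.
\]
This is the increasing union of the coordinate rings of the affine open subsets of the nodal curve $\Spec\{f\in\Q[t]:f(0)=f(1)\}$ obtained by deleting finitely many of the smooth points $\ell_p=0$. Hence $R$ is of pro-open type.

A unit of $R$ has the form $c\prod\ell_p^{n_p}$ with $\prod p^{n_p}=1$, so $R^\times=\Q^\times$. If $R$ were a localization of a finitely generated ring, it would therefore be a finitely generated $\Q$-algebra. It is not, since its elements $t(t-1)/\ell_p$ have infinitely many distinct poles. The same argument applies to $R_f$ whenever $f(0)\neq0$, because $R_f^\times/\Q^\times$ is finitely generated.
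\end{ex}

\begin{ex}\label{ex:absflat}
The ring $R=\colim_n\bigl(\Z[1/n!]\times\prod_{p\le n}\mathbb F_p\bigr)$ is countable, its local rings are fields, and $\Z\to R$ is an epimorphism. It is not noetherian, so it is not of pro-open type.
\end{ex}

\subsection{Epimorphisms to a local ring}
Epimorphisms with noetherian source were studied by Ferrand \cite{Fer}, and the second part of the next lemma is a case of \cite[Proposition 4.5]{AMSTV}. We claim no novelty for the lemma, but give a full proof. The ring $L$ is not assumed to be noetherian.

\begin{lem}\label{lem:local}
Let $A\to L$ be an epimorphism from a noetherian ring to a local ring.
\begin{enumerate}
\item There is a finitely generated $A$-subalgebra $B\subseteq L$ over which $L$ is flat.
\item If $\Tor_1^A(L,L)=0$, then $L$ is flat over $A$.
\end{enumerate}
\end{lem}

\begin{proof}
After localizing $A$, we may assume that $(A,\m,k)$ is local and that the map is local. Then $L/\m L=k$. Let $\widehat A$ be the completion of $A$, put $L'=\widehat A\otimes_AL$, and let $L''$ be the localization of $L'$ at the maximal ideal $\m L'$. The maps $\widehat A\to L'\to L''$ are epimorphisms, and $L\to L''$ is faithfully flat.

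We first show that $\widehat A\to L''$ is surjective. Since $L''/\m L''=k$, each map $\widehat A\to L''/\m^jL''$ is surjective. Let $I_j$ be its kernel and $I=\bigcap_jI_j$. The modules $I_j/\m^j\widehat A$ have finite length, so they form a Mittag-Leffler system, and $\lim_jL''/\m^jL''=\widehat A/I$. This gives a retraction of the epimorphism $\widehat A/I\to L''/IL''$, which is therefore an isomorphism. It follows that $\widehat A\to L''/I^2L''$ is surjective, so $L''/I^2L''$ is a noetherian local ring. The image of $I$ lies in every power of its maximal ideal, so $IL''=I^2L''$ by Krull's intersection theorem. As $IL''$ is finitely generated, Nakayama's lemma gives $IL''=0$. Thus $L''=\widehat A/I$.

Now the epimorphism $\widehat A/I\to L'/IL'$ also has a retraction, so $L'/IL'=L''$. This quotient of $L'$ is flat, being a localization. Hence the finitely generated ideal $IL'$ is generated by an idempotent $1-e$, and
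\[
eL'\cong L''=\widehat A/I.
\]

For (1), choose a finitely generated $A$-subalgebra $B\subseteq L$ such that $e$ lies in the subring $\widehat A\otimes_AB$ of $L'$. Since $\widehat A$ surjects onto $eL'$, we have $e(\widehat A\otimes_AB)=eL'$. So $L''$ is a direct factor of $\widehat A\otimes_AB$, and is flat over $B$. It is faithfully flat over $L$, so $L$ is flat over $B$.

For (2), the module $I/I^2=\Tor_1^{\widehat A}(eL',eL')$ is a direct summand of $\Tor_1^{\widehat A}(L',L')=\widehat A\otimes_A\Tor_1^A(L,L)=0$. Hence $I=0$. Then $L''=\widehat A$ is flat over $A$, and so is $L$.
\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
If $A\to R$ is a flat epimorphism with $A\in\cA$, take $A_0=A_1=A$.

Conversely, let $A_0\subseteq A_1$ be as in the statement and let $\p$ be a prime of $R$. By Lemma \ref{lem:local}(1), there is a finitely generated $A_1$-algebra $B$ with a flat $A_1$-algebra map $B\to R_\p$. Since $B$ is finitely presented over $A_1$, this map factors through $R'=R_f$ for some $f\notin\p$. The maps $A_0\to R'$ and $B\to R'$ are epimorphisms. In particular, the two $R'$-module structures on $\Tor_1^B(R',R')$ agree.

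We claim that this module is finitely generated. Let $J$ be the fiber of the multiplication $B\Lo_{A_0}B\to B$. It is connective, and $H_0(J)$ is the diagonal ideal of $B\otimes_{A_0}B$, which is finitely generated. Base change along $B\Lo_{A_0}B\to R'\Lo_{A_0}R'$ gives a fiber sequence
\[
J'\longrightarrow R'\Lo_{A_0}R'\longrightarrow R'\Lo_BR',
\]
in which $H_0(J')$ is finitely generated over $R'\otimes_{A_0}R'=R'$. The second map is bijective on $H_0$, so we get an exact sequence
\[
\Tor_1^{A_0}(R',R')\longrightarrow\Tor_1^B(R',R')\longrightarrow H_0(J')\longrightarrow0.
\]
Its first map factors through $T_1(A_0)_f\to T_1(A_1)_f$, which is zero. This proves the claim.

The localization of $\Tor_1^B(R',R')$ at $\p$ is $\Tor_1^B(R_\p,R_\p)=0$. After replacing $f$ by a multiple outside $\p$, we may thus assume that $\Tor_1^B(R',R')=0$. Lemma \ref{lem:local}(2), applied to each local ring of $R'$, shows that $R'$ is flat over $B$. It is then flat over every subring $C\subseteq R'$ containing the image of $B$. Indeed, the surjection $R'\otimes_BC\to R'\otimes_BR'=R'$ is injective by flatness.

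Cover $\Spec R$ by finitely many of the open sets $D(f_j)$ so obtained, with corresponding maps $B_j\to R_{f_j}$. Choose $A\in\cA$ containing $A_1$ and all the $f_j$, and such that $A_{f_j}\subseteq R_{f_j}$ contains the image of $B_j$ for every $j$. Each $R_{f_j}$ is flat over $A_{f_j}$, so $R$ is flat over $A$. Finally, $A\to R$ is an epimorphism because $A\supseteq A_0$.
\end{proof}

\section{Products of copies of the base ring}\label{sec:products}

In this section we determine when the products $\prod_IR$ behave as they do over a finitely generated ring. We write $\RHom_R$ and $\Ext_R$ for maps in $\D(\cond_R)$, and regard $\D(R)$ as the full subcategory of discrete objects. Homotopy limits are written $\Rlim$.

Products and filtered colimits of condensed modules are exact, and products distribute over filtered colimits (axiom (AB6)) \cite[Theorem 1.10]{CS}. For a finitely generated ring $A$, we use the following results \cite[Theorems 5.8 and 8.1, Proposition 7.5]{CS}.
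\begin{itemize}
\item The category $\D(\solid_A)$ is a full subcategory of $\D(\cond_A)$. It is stable under limits and colimits and contains $\D(A)$. For $Y$ in it and $S$ profinite, $\RHom_A(\M_A[S],Y)\simeq\mathrm R\Gamma(S,Y)$.
\item The products $\prod_IA$ are compact projective in $\solid_A$. For $W\in\D(A)$, the canonical map is an equivalence
\begin{equation}\label{eq:dual}
\textstyle\bigoplus_IW\simeq\RHom_A(\prod_IA,W).
\end{equation}
\end{itemize}

Let $\U_R\subseteq\D(\cond_R)$ be the smallest stable subcategory that is closed under colimits and contains all the products $\prod_IR$. It contains $\D(R)$, and its objects are solid over every finitely generated ring mapping to $R$.

The group $C(S,\Z)$ is free \cite[Theorem 5.4]{CS}, and a basis $I$ identifies $\M_R[S]$ with $\prod_IR$, naturally in $R$. Arbitrarily large sets $I$ arise from extremally disconnected $S$. Passing to retracts, we see that restriction is an equivalence
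\begin{equation}\label{eq:AtoZ}
\textstyle\RHom_A(\prod_IA,Y)\simeq\RHom_\Z(\prod_I\Z,Y)
\end{equation}
for all sets $I$, all $A\in\cA$ and all $Y\in\U_R$.

\begin{thm}\label{thm:analytic}
For any ring $R$, the following are equivalent.
\begin{enumerate}
\item[(a)] $R$ is of pro-open type.
\item[(b)] For all sets $I$ and all $Y\in\U_R$, the restriction map $\RHom_R(\prod_IR,Y)\to\RHom_\Z(\prod_I\Z,Y)$ is an equivalence.
\item[(c)] $(R,\M_R)$ is an analytic ring in the sense of \cite[Definition 7.4]{CS}.
\end{enumerate}
\end{thm}

We first describe the fiber of the map in (b) over an arbitrary ring.

\subsection{A resolution}\label{sec:resolution}
For a subring $A\subseteq R$, let $F^A$ be the canonical free resolution of the $A$-module $R/A$. Thus $F_0^A$ is free on the set $R/A$, and each further term is free on the kernel of the preceding map. The homology of $R\otimes_AF^A$ is $T_*(A)$. An inclusion $A\subseteq A'$ induces, functorially, a chain map $F^A\to F^{A'}$ that sends basis vectors to basis vectors. Call a subcomplex of $F^A$ \emph{finite} if it is spanned by finitely many basis vectors. Then $F^A$ is the directed union of its finite subcomplexes.

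For a set $I$, let $\Gamma_I$ be the set of pairs
\[
\gamma=(A,(P_i)_{i\in I}),\qquad A\in\cA,\quad P_i\subseteq F^A\text{ a finite subcomplex}.
\]
Put $\gamma\le\gamma'$ if $A\subseteq A'$ and each $P_i$ maps into $P_i'$. This is a directed set. Finally, define a condensed $R$-module by
\[
\textstyle Q_I=\colim_{A\in\cA}\prod_I(R/A).
\]

\begin{lem}\label{lem:resolution}
Let $R$ be any ring and $I$ any set.
\begin{enumerate}
\item For $Y\in\U_R$, the fiber of the map in Theorem \ref{thm:analytic}(b) is
\[
\textstyle\RHom_R(Q_I,Y)\simeq\Rlim_{\gamma\in\Gamma_I}\RHom_A(\prod_iP_i,Y).
\]
\item For an $R$-module $W$, the canonical map $\bigoplus_IW\to\RHom_R(\prod_IR,W)$ is split, with cofiber
\[
\textstyle\RHom_R(Q_I,W)\simeq\Rlim_{\gamma\in\Gamma_I}\bigoplus_i\Hom_A(P_i,W).
\]
\item For an $R$-module $W$, we have $\Rlim_{\gamma}\prod_i\Hom_A(P_i,W)=0$ and $\Hom_R(Q_I,W)=0$.
\end{enumerate}
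\end{lem}

\begin{proof}
Consider a directed system of complexes $X_\lambda$ of condensed modules over subrings $A_\lambda$ with union $R$. Since $\Tor$ commutes with filtered colimits of rings and modules, $\colim R\Lo_{A_\lambda}X_\lambda\simeq\colim X_\lambda$. Hence
\begin{equation}\label{eq:colim}
\RHom_R(\colim X_\lambda,Y)\simeq\Rlim\RHom_{A_\lambda}(X_\lambda,Y).
\end{equation}
With \eqref{eq:AtoZ}, this gives $\RHom_R(\colim_A\prod_IA,Y)\simeq\RHom_\Z(\prod_I\Z,Y)$. The exact sequence
\[
\textstyle0\longrightarrow\colim_A\prod_IA\longrightarrow\prod_IR\longrightarrow Q_I\longrightarrow0
\]
then identifies the fiber in (1) with $\RHom_R(Q_I,Y)$. By (AB6) and the exactness of products, the complex $\colim_\gamma\prod_iP_i=\colim_A\prod_IF^A$ resolves $Q_I$. A second use of \eqref{eq:colim} proves (1).

The splitting in (2) follows from (1) and from \eqref{eq:dual} over $\Z$. Each $\prod_iP_i$ is a connective complex of projective solid $A$-modules. So $\RHom_A(\prod_iP_i,W)$ is computed, naturally in $\gamma$, by the ordinary Hom complex. By \eqref{eq:dual}, that complex is $\bigoplus_i\Hom_A(P_i,W)$.

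For (3), fix $i$. The complex $\colim_\gamma R\otimes_AP_i$ has homology $\colim_AT_*(A)=T_*(R)=0$. Therefore $\Rlim_\gamma\Hom_A(P_i,W)=0$, and we take the product over $i$. All these Hom complexes lie in cohomological degrees $\ge0$. So $\Hom_R(Q_I,W)$ injects into $\lim_\gamma\prod_iH^0\Hom_A(P_i,W)=0$.
\end{proof}

\begin{rem}
In particular $\Hom_R(\prod_IR,W)=\bigoplus_IW$ for every ring and every set $I$. Drinfeld's Tate modules are the summands of the topological modules $\bigoplus_JR\oplus\prod_IR$. So the $1$-categorical embedding \cite[Proposition 1.5]{MPV} holds for them with no restriction on size. Over a field, compare \cite[Section 2.2]{MA}.
\end{rem}

\subsection{Characterization of the base rings}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
\emph{(a) implies (b).} Let $A\to R$ be a flat epimorphism with $A\in\cA$. Since $R\Lo_AR\simeq R$, restriction $\D(\cond_R)\to\D(\cond_A)$ is fully faithful. By \eqref{eq:AtoZ}, we must show that $\RHom_A(\prod_I(R/A),Y)=0$ for $Y\in\U_R$. By (AB6), it suffices to show that
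\[
\RHom_A(X,Y)=0\qquad\text{for }X=\textstyle\prod_iN_i,
\]
where the $N_i\subseteq R/A$ are finitely generated $A$-submodules. Flatness gives $R\otimes_AN_i\subseteq T_0(A)=0$.

Choose a surjection $B\to A$ from a polynomial ring over $\Z$ in finitely many variables, and let $g<\infty$ be the global dimension of $B$. Let $C_i\to N_i$ be a resolution of length at most $g$ by finitely generated projective $B$-modules. As $N_i$ is finitely generated and $R\otimes_BN_i=0$, the annihilator of $N_i$ in $B$ generates the unit ideal of $R$. Hence $\Tor_*^B(R,N_i)=0$, and $R\otimes_BC_i$ is contractible.

The complex $\prod_iC_i$ is a finite resolution of $X$ by compact projective solid $B$-modules. So $X$ is compact in $\D(\solid_B)$, and \eqref{eq:dual} gives
\[
\textstyle\RHom_B(X,R)\simeq\bigoplus_i\Hom_R(R\otimes_BC_i,R)\simeq0.
\]
Thus $\RHom_B(X,-)$ vanishes on products of copies of $R$, and by compactness on all of $\U_R$. The bar construction writes $X\in\D(\cond_A)$ as a colimit of objects $A\Lo_B(K\Lo_BX)$, where $K$ is a derived tensor power of $A$ over $B$. Each such $K$ is perfect over $B$, so $\RHom_B(K\Lo_BX,Y)=0$. It follows that $\RHom_A(X,Y)=0$.

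\smallskip
\emph{(b) implies (a).} Consider the complex
\[
\textstyle Z_I=\colim_{\gamma\in\Gamma_I}\prod_i(R\otimes_AP_i)=\colim_{A\in\cA}\prod_I(R\otimes_AF^A).
\]
Each $\prod_i(R\otimes_AP_i)$ is a connective complex of products of copies of $R$, so $Z_I\in\U_R$. Let $Y\in\U_R$. By (b) and \eqref{eq:AtoZ}, restriction $\RHom_R(\prod_ER,Y)\to\RHom_A(\prod_EA,Y)$ is an equivalence for every set $E$. Filtering by stupid truncations, we find that restriction
\[
\textstyle\RHom_R(\prod_i(R\otimes_AP_i),Y)\longrightarrow\RHom_A(\prod_iP_i,Y)
\]
is an equivalence as well. Take the limit over $\gamma$. Lemma \ref{lem:resolution}(1) and (b) give
\[
\RHom_R(Z_I,Y)\simeq\RHom_R(Q_I,Y)=0.
\]
The choice $Y=Z_I$ shows that $Z_I=0$. Evaluating at the point and taking homology, we obtain
\[
\textstyle\colim_{A\in\cA}\prod_IT_n(A)=0\qquad\text{for all }n\text{ and all }I.
\]

We conclude as in Brown's finiteness criterion \cite{Bro}. Given $A$ and $n$, take $I=T_n(A)$. The tautological element of $\prod_IT_n(A)$ dies in the colimit, so $T_n(A)\to T_n(A')$ is zero for some $A'\supseteq A$ in $\cA$. For $n=0$ this map is surjective, which yields $A_0$ with $T_0(A_0)=0$. For $n=1$ and $A=A_0$ we get $A_1$ as in Theorem \ref{thm:criterion}. Hence $R$ is of pro-open type.

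\smallskip
\emph{(b) is equivalent to (c).} By the discussion before \eqref{eq:AtoZ}, condition (b) says that
\begin{equation}\label{eq:analytic}
\RHom_R(\M_R[S],Y)\longrightarrow\RHom_R(R[S],Y)
\end{equation}
is an equivalence for all extremally disconnected $S$ and all $Y\in\U_R$. Under (c), the objects $Y$ with this property include the $\M_R[S']$ and are closed under colimits and shifts \cite[Proposition 7.5]{CS}. So (c) implies (b).

Condition (c) asks for the analogue of \eqref{eq:analytic} with internal Hom, when $Y$ is a connective complex of sums of objects $\M_R[S']$. Such a complex lies in $\U_R$. To deduce (c) from (b), it is thus enough to show that $Y\mapsto\mathrm R\underline{\Hom}_\Z(\Z[S'],Y)$ preserves $\U_R$ for extremally disconnected $S'$. On solid complexes this functor commutes with colimits, because its sections over $S''$ are $\RHom_\Z(\M_\Z[S'\times S''],Y)$. It sends $\prod_IR$ to $\prod_IC(S',R)$. Since $C(S',R)$ is a free $R$-module, (AB6) shows that this product is a filtered colimit of products of copies of $R$.
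\end{proof}

\section{Embedding of Tate objects with bounded lattice}\label{sec:embedding}

We now apply Theorem \ref{thm:analytic} to the realization functor $\rho$, which sends a pro-object of $\D(R)$ to its limit in $\D(\cond_R)$. An undecorated $\RHom$ denotes maps in $\Pro(\D(R))$. A subcategory is \emph{thick} if it is full, stable and closed under retracts.

\begin{defin}
Let $R$ be a ring.
\begin{itemize}
\item The \emph{elementary} Tate objects form the stable subcategory of $\Pro(\D(R))$ generated by $\D(R)$ and $\Pro(\Perf_R)$. Their retracts form $\Tate_R$ \cite[Definition 2.1]{Hen}.
\item A Tate object is \emph{bounded} if it lies in $\Pro\,\Ind(\Perf_R^{[a,b]})$ for some $a\le b$, where $[a,b]$ refers to tor-amplitude. These objects form $\Tate_R^{\mathrm b}$. Allowing only countable diagrams gives the category $\Tate^{\mathrm b}_{\aleph_0,R}$ of \cite{MPV}.
\item For a pro-perfect complex $L=(L_\lambda)$, put $L^\vee=\colim L_\lambda^\vee$. This defines an equivalence $\Pro(\Perf_R)^{\mathrm{op}}\simeq\D(R)$, and $\RHom(L,W)\simeq L^\vee\Lo_RW$ for $W\in\D(R)$. We call $L$ a \emph{bounded lattice} if $L^\vee$ has finite tor-amplitude. These objects form $\Pro^{\mathrm b}(\Perf_R)$.
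\item The category $\Tate_R^{\mathrm{bl}}$ of Tate objects \emph{with bounded lattice} is the thick subcategory of $\Tate_R$ generated by $\D(R)$ and $\Pro^{\mathrm b}(\Perf_R)$.
\end{itemize}
\end{defin}

\begin{thm}\label{thm:main}
Let $R$ be a ring of pro-open type. For $X\in\Tate_R$, the following are equivalent.
\begin{enumerate}
\item[(i)] $X$ belongs to $\Tate_R^{\mathrm{bl}}$.
\item[(ii)] The map $\RHom(X,Y)\to\RHom_R(\rho X,\rho Y)$ is an equivalence for all $Y\in\Pro(\D(R))$.
\item[(iii)] This map is an equivalence for all $Y\in\D(R)$.
\end{enumerate}
Consequently $\rho$ is fully faithful on $\Tate_R^{\mathrm{bl}}$, and on no larger full subcategory of $\Tate_R$. Moreover,
\[
\Tate^{\mathrm b}_{\aleph_0,R}\subseteq\Tate_R^{\mathrm b}\subseteq\Tate_R^{\mathrm{bl}}.
\]
\end{thm}

\begin{proof}
The ring $R$ is countable, so flat $R$-modules have projective dimension at most $1$ \cite{Sim}. A complex of tor-amplitude in $[a,b]$ is therefore equivalent to a complex of projective modules in cohomological degrees $[a-1,b]$.

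Both sides of the comparison map send a formal cofiltered limit $Y$ to the corresponding limit. So (ii) and (iii) are equivalent.

The objects $X$ satisfying (iii) form a thick subcategory containing $\D(R)$. By the first paragraph, $\Pro^{\mathrm b}(\Perf_R)$ is generated as a thick subcategory by the objects $L$ with $L^\vee=\bigoplus_IR$. For such an object $\rho L=\prod_IR$. For $W\in\D(R)$, the comparison map is then the first map in
\[
\textstyle\bigoplus_IW\longrightarrow\RHom_R(\prod_IR,W)\longrightarrow\RHom_\Z(\prod_I\Z,W).
\]
The second map is an equivalence by Theorem \ref{thm:analytic}, and the composite is one by \eqref{eq:dual}. Hence (i) implies (iii).

For the remaining assertions we verify the hypothesis of Lemma \ref{lem:lattice} below. Let $(W_n)_{n\in\Z}$ be a family of $R$-modules. The map $\bigoplus_nW_n[n]\to\prod_nW_n[n]$ is an equivalence both in $\D(R)$ and in $\D(\cond_R)$, as one sees on cohomology. So the inclusion $\D(R)\subseteq\D(\cond_R)$ preserves this product. If $X$ satisfies (iii), then $\RHom(X,-)$ preserves it too, and the lemma gives (i).

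Finally, let $X=(X_\lambda)$ be a Tate object with all $X_\lambda$ of tor-amplitude in $[a,b]$. Then
\[
\textstyle H^j\RHom(X,\prod_nW_n[n])=\colim_\lambda\prod_n\Ext_R^{j+n}(X_\lambda,W_n).
\]
Only the factors with $-b\le j+n\le1-a$ can be nonzero, so the colimit commutes with the product. The lemma gives $X\in\Tate_R^{\mathrm{bl}}$.
\end{proof}

\begin{lem}\label{lem:lattice}
Let $R$ be any ring and $X\in\Tate_R$. Suppose that the functor $\RHom(X,-)$ on $\D(R)$ preserves the product $\prod_{n\in\Z}W_n[n]$ for every family of $R$-modules $(W_n)$. Then $X\in\Tate_R^{\mathrm{bl}}$.
\end{lem}

\begin{proof}
The objects satisfying the hypothesis form a thick subcategory containing $\D(R)$. Write $X$ as the image of an idempotent $e$ on an elementary Tate object. The cofiber of $1-e$ is $X\oplus X[1]$, so this object is elementary. Every elementary Tate object has a lattice \cite[Corollary 3.4]{Hen}, which means that there is a fiber sequence
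\[
L\longrightarrow X\oplus X[1]\longrightarrow W,\qquad L\in\Pro(\Perf_R),\quad W\in\D(R).
\]
Then $L$ satisfies the hypothesis as well. On $H^0$, this says that
\[
\textstyle\bigoplus_nH^n(L^\vee\Lo_RW_n)\longrightarrow\prod_nH^n(L^\vee\Lo_RW_n)
\]
is bijective for every family $(W_n)$. If $L^\vee$ did not have finite tor-amplitude, we could make infinitely many factors nonzero. So $L$ is a bounded lattice, and $X\in\Tate_R^{\mathrm{bl}}$.
\end{proof}

\begin{rem}
The coincidence of $\bigoplus_nR[n]$ with $\prod_nR[n]$ underlies the counterexample of \cite[Section 4]{MPV} and the similar one of Mann recorded in \cite[Section 2.2]{BL}. Theorem \ref{thm:main} shows that, over rings of pro-open type, coincidences of this kind account for every failure of full faithfulness on Tate objects.
\end{rem}

Tate objects can also be presented as ind-objects of their lattices. For the category of all small ind-objects of bounded lattices, the answer is complete over every ring.

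\begin{cor}\label{cor:ind}
Let $R$ be any ring. The extension of $\rho$ by filtered colimits,
\[
\Ind\bigl(\Pro^{\mathrm b}(\Perf_R)\bigr)\longrightarrow\D(\cond_R),
\]
is fully faithful if and only if $R$ is of pro-open type. In that case its essential image is $\U_R$.
\end{cor}

\begin{proof}
Let $R$ be of pro-open type. By Theorem \ref{thm:main} and its proof, $\rho$ identifies $\Pro^{\mathrm b}(\Perf_R)$ with the thick subcategory generated by the products $\prod_IR$. These are compact in $\U_R$ by Theorem \ref{thm:analytic}(b), and they generate it. So the extension is an equivalence onto $\U_R$.

Conversely, suppose that the extension is fully faithful. It is exact and preserves colimits, so its essential image contains $\U_R$, and $\RHom_R(\prod_IR,-)$ commutes with colimits in $\U_R$. So does $\RHom_\Z(\prod_I\Z,-)$. The restriction map between these functors is an equivalence on $R$, where both give $\bigoplus_IR$. It is thus an equivalence on products of copies of $R$, and hence on $\U_R$. This is condition (b) of Theorem \ref{thm:analytic}.
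\end{proof}

\section{Counter-examples to full faithfulness over other rings}\label{sec:converse}

The proof of Theorem \ref{thm:analytic} tests $\prod_IR$ against the object $Z_I$, which need not come from a Tate object. In this section we show that, for most rings, discrete modules are enough.

\begin{thm}\label{thm:converse}
Let $R$ be a domain, a noetherian ring, or a ring of cardinality less than $\aleph_\omega$. The following are equivalent.
\begin{enumerate}
\item[(i)] $R$ is of pro-open type.
\item[(ii)] The functor $\rho\colon\Tate_R^{\mathrm{bl}}\to\D(\cond_R)$ is fully faithful.
\item[(iii)] $\Ext_R^j(\prod_IR,W)=0$ for all $j>0$, all sets $I$ and all $R$-modules $W$.
\end{enumerate}
If $R$ is countable, it suffices to require (iii) for $j\in\{1,2\}$, $I=\N$ and $W$ countable.
\end{thm}

The proof rests on two constructions of extension classes from chains of subrings. We keep the notation of Section \ref{sec:resolution}.

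\subsection{Countable chains}
The first construction is a variant of Emmanouil's use of direct sums to detect the failure of the Mittag-Leffler condition \cite{Emm}.

\begin{lem}\label{lem:omega}
Let $B_0\subseteq B_1\subseteq\cdots$ be subrings with union $R$, let $A_0\subseteq B_0$ be a finitely generated subring, and let $n\in\{0,1\}$. If $n=1$, assume that $T_0(A_0)=0$. Let $W$ be an $R$-module with $R$-linear maps $\varphi_i\colon T_n(B_i)\to W$, each of them nonzero on the image of $T_n(A_0)$. Then $\Ext_R^{n+1}(\prod_\N R,W)\ne0$.
\end{lem}

\begin{proof}
For $\gamma=(A,(P_i))\in\Gamma_\N$, put
\[
\textstyle K_\gamma=\prod_i\Hom_A(P_i,W)\big/\bigoplus_i\Hom_A(P_i,W).
\]
By Lemma \ref{lem:resolution}(2) and (3), we have $\Ext_R^{n+1}(\prod_\N R,W)=H^n(\Rlim_\gamma K_\gamma)$. The complexes $K_\gamma$ lie in degrees $\ge0$, and $H^q(K_\gamma)$ is the product of the groups $H^q\Hom_A(P_i,W)$ modulo their sum.

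Suppose that $n=1$. Given $\gamma$, choose $A'\in\cA$ containing $A$ and $A_0$, so that $T_0(A')=0$. Each $H_0(R\otimes_AP_i)$ is finitely generated, so it maps to zero in $H_0(R\otimes_{A'}P_i')$ for a large enough finite subcomplex $P_i'\subseteq F^{A'}$. The system $H^0(K_\gamma)$ is therefore pro-zero, and its derived limits vanish. For both values of $n$, we conclude that
\[
H^n(\Rlim_\gamma K_\gamma)=\lim_\gamma H^n(K_\gamma).
\]

The complex $R\otimes_{B_i}F^{B_i}$ has no homology below degree $n$. So we may regard $\varphi_i$ as a class in
\[
H^n\Hom_{B_i}(F^{B_i},W)=\Hom_R(T_n(B_i),W).
\]
For a given $\gamma$, we have $A\subseteq B_i$ for almost all $i$. Restricting the classes $\varphi_i$ along the maps $P_i\to F^{B_i}$ thus defines an element $\varphi_\gamma\in H^n(K_\gamma)$, and these elements are compatible as $\gamma$ varies. Now take $A=A_0$, and choose each $P_i$ so that $R\otimes_AP_i$ contains an $n$-cycle on which $\varphi_i$ is nonzero. For this $\gamma$ we have $\varphi_\gamma\neq0$.
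\end{proof}

\subsection{Uncountable chains}

\begin{lem}\label{lem:omegam}
Let $\kappa=\omega_m$ with $m$ finite, and let $(B_i)_{i<\kappa}$ be an increasing chain of subrings with union $R$. Suppose that there is a prime field $k$ with $k\otimes_\Z T_0(B_i)\ne0$ for all $i$. Then $\Ext_R^j(\prod_\kappa R,W)\neq0$ for some $j>0$ and some $R$-module $W$.
\end{lem}

\begin{proof}
For a family $V=(V_i)_{i<\kappa}$ of complexes of $k$-vector spaces, put
\[
G(V)=\Rlim_{\alpha<\kappa}\ \bigoplus_{\alpha\le i<\kappa}V_i,
\]
where the transition maps are the inclusions. By cofinality, $G$ is functorial for families of maps that are defined only for large $i$.

We check that $G$ is nonzero on some family of vector spaces. By Goblot's theorem \cite{Gob}, $\lim^j$ vanishes for $j>m+1$ on inverse systems indexed by $\omega_m$. So on systems of $k$-vector spaces there is a last nonzero functor $\lim^j$, and it is right exact. Every system $(V_\alpha)$ is a quotient of the system $(\bigoplus_{i\ge\alpha}V_i)_\alpha$, so this functor is nonzero on a system of the latter form.

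Let $d$ be the least integer such that $H^dG(V)\neq0$ for some family $V$ of vector spaces. Fix such a family and a nonzero class $v\in H^dG(V)$. Let $K$ be any family of complexes in degrees $\ge0$. By the hypercohomology spectral sequence and the minimality of $d$, the complex $G(K)$ lies in degrees $\ge d$, and $H^dG(K)=H^dG(H^0K)$.

Put $U_i=k\otimes_\Z T_0(B_i)$, $W_i=U_i\otimes_kV_i$ and $W=\bigoplus_iW_i$. The canonical $B_i$-linear map $\varphi_i\colon R/B_i\to U_i$ is nonzero, because its image generates $U_i$ over $k\otimes_\Z R$.

Suppose that the conclusion fails for $W$. By Lemma \ref{lem:resolution}, the system $\gamma\mapsto\bigoplus_i\Hom_A(P_i,W)$ on $\Gamma_\kappa$ then has zero homotopy limit. The same is true of its direct summand $\gamma\mapsto\bigoplus_{i\ge\alpha}\Hom_A(P_i,W_i)$, for each $\alpha$. Taking the limit over $\alpha$ and exchanging the two limits gives $\Rlim_\gamma G\bigl((\Hom_A(P_i,W_i))_i\bigr)=0$. In degree $d$ this reads
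\begin{equation}\label{eq:vanish}
\lim_\gamma H^dG\bigl((\Hom_A(H_0P_i,W_i))_i\bigr)=0.
\end{equation}

For a given $\gamma$, we have $A\subseteq B_i$ for all large $i$. For these $i$, the map $H_0P_i\to R/A\to R/B_i$ lets us define
\[
u_{\gamma,i}\colon V_i\longrightarrow\Hom_A(H_0P_i,W_i),\qquad x\longmapsto\varphi_i(-)\otimes x.
\]
These maps are compatible as $\gamma$ varies, so the images of $v$ form an element of the limit \eqref{eq:vanish}. Now let $A$ be the image of $\Z$, and let $P_i$ be spanned by one basis vector of degree $0$ on which $\varphi_i$ is nonzero. For this $\gamma$, every $u_{\gamma,i}$ is an injection of vector spaces, hence split. So the image of $v$ is nonzero, which contradicts \eqref{eq:vanish}.
\end{proof}

\subsection{Proof of the converse}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Theorem \ref{thm:main} shows that (i) implies (ii). Condition (ii) gives $\RHom_R(\prod_IR,W)\simeq\bigoplus_IW$, and hence (iii). Assume (iii).

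\smallskip
\emph{Step 1: if $R$ is the union of subrings $B_0\subseteq B_1\subseteq\cdots$, then $T_0(B_i)=0$ for some $i$.} Otherwise apply Lemma \ref{lem:omega} with $n=0$, with $A_0$ the image of $\Z$, and with $W=\bigoplus_iT_0(B_i)$. Its hypothesis holds because $T_0(A_0)\to T_0(B_i)$ is surjective.

\smallskip
\emph{Step 2: if $R$ is a domain or noetherian, then it is countable.} A field $K$ that is not finitely generated is the union of a chain of proper subfields $K_0\subseteq K_1\subseteq\cdots$. This is clear if $K$ is countable. Otherwise a transcendence basis contains distinct elements $t_0,t_1,\dots$, and we let $K_i$ be the algebraic closure in $K$ of the field generated by the basis with $t_i,t_{i+1},\dots$ removed.

Suppose that such a $K$ is the residue field of $R$ at a prime $\p$, and let $B_i\subseteq R$ be the preimage of $K_i$. By Step 1, some $B_i\to R$ is an epimorphism. Then $B_i\to K$ and $K_i\to K$ are epimorphisms, which forces $K_i=K$. This contradiction shows that all residue fields of $R$ are finitely generated. So every $R/\p$ is countable. A domain is of this form, and a noetherian ring has a finite filtration with quotients of this form.

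\smallskip
\emph{Step 3: if $|R|<\aleph_\omega$, then $R$ is countable.} Let $\Delta=\ker(R\otimes_\Z R\to R)$. This ideal is generated by the elements $\delta r=1\otimes r-r\otimes1$, and $T_0(B)\cong\Delta/(\delta b:b\in B)$ for every subring $B$. For an ideal $\fa\subseteq\Delta$, the set $B(\fa)=\{r:\delta r\in\fa\}$ is a subring of $R$, and $T_0(B(\fa))$ surjects onto $\Delta/\fa$. If $\Delta$ is the union of a chain $(\fa_i)$, then $R$ is the union of the $B(\fa_i)$. By Step 1, $\Delta$ is therefore not the union of a countable chain of strictly smaller ideals.

It follows that no nonzero quotient $\Delta/\fa$ is a divisible torsion group. Such a quotient would be the union of its $n!$-torsion submodules, all of them proper. So for every $\fa\subsetneq\Delta$ there is a prime field $k$ with $k\otimes_\Z\Delta/\fa\neq0$.

Suppose that $\Delta$ is not finitely generated. The least cardinality of a generating set is then $\kappa=\omega_m$ with $1\le m<\omega$. Index such a set by $\kappa$, and let $\fa_i\subsetneq\Delta$ be generated by the elements of index less than $i$. There are countably many prime fields and $\kappa$ has uncountable cofinality. So a single $k$ satisfies $k\otimes_\Z\Delta/\fa_i\ne0$ for cofinally many $i$, and hence for all $i$. Lemma \ref{lem:omegam}, applied to the subrings $B(\fa_i)$, contradicts (iii).

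Thus $\Delta$ is generated by finitely many elements $\delta r$. So $A\to R$ is an epimorphism for some $A\in\cA$, and $R$ is countable.

\smallskip
\emph{Step 4: conclusion.} Write the countable ring $R$ as the union of a chain $A_0\subseteq A_1\subseteq\cdots$ in $\cA$. By Step 1 we may assume that $T_0(A_0)=0$. Lemma \ref{lem:omega}, with $n=1$ and $W=\bigoplus_iT_1(A_i)$, shows that one of the maps $T_1(A_0)\to T_1(A_i)$ is zero. By Theorem \ref{thm:criterion}, $R$ is of pro-open type.

If $R$ is countable from the start, only Steps 1 and 4 are needed. They use (iii) only for $j\in\{1,2\}$, $I=\N$ and $W$ countable.
\end{proof}

\begin{cor}\label{cor:small}
Let $R$ be a field, or a countable ring of finite weak global dimension. Then $\rho\colon\Tate^{\mathrm b}_{\aleph_0,R}\to\D(\cond_R)$ is fully faithful if and only if $R$ is of pro-open type.
\end{cor}

\begin{proof}
Sufficiency is part of Theorem \ref{thm:main}. Suppose that $R$ is not of pro-open type. The formal countable product of copies of $R$ lies in $\Tate^{\mathrm b}_{\aleph_0,R}$. So it is enough to find a module $W$ in this category with $\Ext^j_R(\prod_\N R,W)\neq0$ for some $j>0$.

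If $R$ is a field, it is the union of a countable chain of proper subfields $B_i$, as in Step 2 above. Each $T_0(B_i)$ is a nonzero vector space, so Lemma \ref{lem:omega} applies with $n=0$ and $W=R$.

In the other case, Theorem \ref{thm:converse} provides a countable module $W$. It has finite flat dimension, hence finite projective dimension. By Eilenberg's swindle it has a finite resolution by countably generated free modules. This resolution is the union of a sequence of finite free subcomplexes, so $W\in\Tate^{\mathrm b}_{\aleph_0,R}$.
\end{proof}

\begin{rem}
The conclusion of \cite[Theorem 3.2]{MPV} therefore holds over the ring of Example \ref{ex:node}, which is not locally essentially of finite type. It fails over the ring of Example \ref{ex:absflat}, although that ring is epimorphic over $\Z$ and all its local rings are prime fields. In particular, full faithfulness cannot be tested on local rings.
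\end{rem}

\end{document}
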